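\documentclass[reqno]{amsart}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}

\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\begin{document}

\title{Large oscillations in the distribution of $k$-free numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{$k$-free numbers, oscillations, lacunary sums, zeros of the zeta function}
\subjclass[2020]{Primary: 11M26, 11N37; Secondary: 11N25}

\begin{abstract}
\noindent
Write $R_k(x)$ for the difference between the number of $k$-free integers up to $x$ and $x/\zeta(k)$.
Mossinghoff, Oliveira e Silva, and Trudgian proved that $R_k(x)/x^{1/2k}$ oscillates beyond $\pm0.74969$ when $k$ is large.
We show unconditionally that the size of these oscillations tends to infinity with $k$: it exceeds $\sqrt{k}/6$ in both directions for every $k\geq2$, and $0.238\sqrt{k}$ for large $k$.
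We also show, for each fixed $k$, that $R_k(x)/x^{1/2k}$ is unbounded both above and below unless the ordinates of the zeros of $\zeta(s)$ up to height $T$ span a rational vector space of dimension $O(T^{1/2+1/2k+\epsilon})$.
\end{abstract}

\maketitle

\section{Introduction}\label{secIntro}

Fix an integer $k\geq2$.
A positive integer is \textit{$k$-free} when it is not divisible by the $k$th power of any prime.
We write $Q_k(x)$ for the number of such integers up to $x$, and put
\[
R_k(x)=Q_k(x)-\frac{x}{\zeta(k)}.
\]
Inclusion--exclusion gives $R_k(x)=O(x^{1/k})$.
Under the Riemann hypothesis, Montgomery and Vaughan \cite{MV81} lowered the exponent to $1/(k+1)+\epsilon$, and the true exponent is expected to be $1/2k$.
(Throughout, $1/2k$ means $1/(2k)$.)
The survey \cite{Papp} describes further work on upper bounds.

Our subject is lower bounds, which we measure by
\[
L_k^{+}=\limsup_{x\to\infty}\frac{R_k(x)}{x^{1/2k}}
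\quad\text{and}\quad
L_k^{-}=-\liminf_{x\to\infty}\frac{R_k(x)}{x^{1/2k}}.
\]
In 1931, Evelyn and Linfoot \cite{EL} proved that at least one of these is positive.
Stark \cite{Stark} showed in 1966 that both are, with explicit constants; for instance, his result gives $L_2^{\pm}\geq0.0657$.
The strongest bounds that we know of are due to Mossinghoff, Oliveira e Silva, and Trudgian \cite{MOT}.
They used lattice reduction to rule out small linear relations among several hundred zeros of $\zeta(s)$, and deduced that
\begin{equation}\label{eqnMOT}
L_k^{\pm}>3\quad(2\leq k\leq5),\qquad
L_k^{\pm}>1\quad(k\leq45),\qquad
L_k^{\pm}>0.74969\quad(k\text{ large}).
\end{equation}
The first and last of these form their Theorem~1.
The second appears at the end of their Section~3, along with the bound $L_{100}^{\pm}\geq0.76250$.

It is expected that $L_k^{\pm}=\infty$ for every $k$, and Meng \cite{Meng} has proposed a precise rate of growth for the extreme values.
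By an argument of Ingham \cite{Ingham}, one has $L_k^\pm=\infty$ if the positive ordinates of the zeros of $\zeta(s)$ are linearly independent over $\mathbb{Q}$, or satisfy only finitely many relations; see \cite[\S2]{MOT}.

The estimates \eqref{eqnMOT} are built from a fixed finite set of zeros, and the contribution of such a set stays bounded as $k$ grows.
Our main result shows that $L_k^{+}$ and $L_k^{-}$ nevertheless tend to infinity.

\begin{thm}\label{thmMain}
For every $k\geq2$,
\[
\liminf_{x\to\infty}\frac{R_k(x)}{x^{1/2k}}<-\frac{\sqrt{k}}{6}
\quad\text{and}\quad
\limsup_{x\to\infty}\frac{R_k(x)}{x^{1/2k}}>\frac{\sqrt{k}}{6}.
\]
When $k$ is sufficiently large, $\sqrt{k}/6$ may be replaced by $0.238\sqrt{k}$.
\end{thm}

For $k\leq36$ this is contained in \eqref{eqnMOT}.
For $k\geq37$ our proof is independent of \eqref{eqnMOT} and uses no numerical information about the zeros.
It also gives $L_k^{\pm}>1.965$ for $k\geq90$ and $L_k^{\pm}>3$ for $k\geq260$.
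Together with \eqref{eqnMOT}, the theorem shows that the Mertens-type inequality $\abs{R_k(x)}\leq x^{1/2k}$ fails in both directions, at arbitrarily large $x$, for every $k\geq2$.

We do not prove that $L_k^{\pm}$ is infinite for any $k$.
We can, however, replace Ingham's hypothesis by a much weaker one.
Let $\Gamma$ be the set of positive ordinates of the zeros of $\zeta(s)$, and let $r(T)$ be the dimension of the vector space over $\mathbb{Q}$ spanned by $\Gamma\cap[0,T]$.

\begin{thm}\label{thmRank}
Let $k\geq2$ and $\theta>\frac12+\frac1{2k}$.
If $r(T)\geq T^{\theta}$ for some arbitrarily large values of $T$, then
\[
\liminf_{x\to\infty}\frac{R_k(x)}{x^{1/2k}}=-\infty
\quad\text{and}\quad
\limsup_{x\to\infty}\frac{R_k(x)}{x^{1/2k}}=\infty.
\]
\end{thm}

Under Ingham's hypothesis $r(T)$ has order $T\log T$, while in Theorem~\ref{thmRank} any $\theta>3/4$ serves for all $k$ at once.
For example, if $R_2(x)/x^{1/4}$ were bounded on one side, then $O(T^{3/4+\epsilon})$ of the ordinates up to $T$ would generate all the others over $\mathbb{Q}$.

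The article proceeds as follows.
Section~\ref{secAP} shows that, after a small correction, any single value of $R_k(x)/x^{1/2k}$ yields a bound on $L_k^{\pm}$.
Section~\ref{secLower} uses the rapid growth of the sequence $1^k,2^k,\ldots,k^k$ to construct points $x<k^k$ where $R_k(x)$ has order $k$ and either sign, and proves Theorem~\ref{thmMain}.
Section~\ref{secRank} proves Theorem~\ref{thmRank}, and notes that the constant $3$ in \eqref{eqnMOT} can be raised slightly, to $3.003$.

\section{Almost periodicity and oscillations}\label{secAP}

We write $s=\sigma+it$, and let $\eta\in\{1,-1\}$ denote a sign, so that $L_k^{\eta}$ is the upper limit of $\eta R_k(x)/x^{1/2k}$.
Let
\[
F_k(s)=\frac{\zeta(s)}{s\zeta(ks)}.
\]
For $\sigma>1$ we have $F_k(s)=\int_1^\infty Q_k(x)x^{-s-1}\,dx$.
If $\rho=\frac12+i\gamma$ is a simple zero of $\zeta(s)$, then the residue of $F_k$ at $\rho/k$ is
\[
a_\gamma=\frac{\zeta(\rho/k)}{\rho\zeta'(\rho)}.
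\]
The following lemma is known (see \cite{Ingham} and \cite[\S2]{MOT}), and we include the short proof.
Its middle step is a variant of an argument attributed to Conrad in \cite{MOT}.

\begin{lem}\label{lemLandau}
Suppose that $L_k^{\eta}<\infty$.
Then the Riemann hypothesis holds, the zeros of $\zeta(s)$ are simple, and the numbers $a_\gamma$ are nonzero and bounded.
\end{lem}

\begin{proof}
Choose $C>0$ so that $Cx^{1/2k}-\eta R_k(x)\geq0$ for all $x\geq1$.
For $\sigma>1$,
\[
H(s):=\int_1^\infty\frac{Cx^{1/2k}-\eta R_k(x)}{x^{s+1}}\,dx
=\frac{C}{s-1/2k}-\eta\left(F_k(s)-\frac{1}{\zeta(k)(s-1)}\right).
\]
The right side is regular at each real $s>1/2k$.
By Landau's theorem \cite[Lem.~15.1]{MVbook}, the integral converges for $\sigma>1/2k$.
Hence $H$ is holomorphic there, and $\abs{H(s)}\leq H(\sigma)$.

If the Riemann hypothesis fails, let $\rho=\beta+i\gamma$ be a zero off the critical line with $\gamma>0$ least.
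By symmetry we may take $\beta>1/2$.
Since $H$ has no pole at $\rho/k$, we have $\zeta(\rho/k)=0$.
But $\beta/k<1/2$ and $0<\gamma/k<\gamma$, contrary to the choice of $\rho$.

So the Riemann hypothesis holds, and $\zeta(\rho/k)\neq0$ for each nontrivial zero $\rho$.
As $\sigma$ decreases to $1/2k$ we have $(\sigma-1/2k)H(\sigma)\to C$.
Thus the pole of $F_k$ at $\rho/k$ is simple, with residue at most $C$ in modulus.
\end{proof}

The pole of $F_k(s)x^s$ at $s=0$ has residue $1$, and the residues at the points $-2j/k$ add up to $-E_k(x)$, where
\[
E_k(x)=\sum_{j=1}^\infty\frac{\zeta(-2j/k)}{2j\zeta'(-2j)}x^{-2j/k}.
\]
To estimate this series, recall that $\abs{\zeta'(-2j)}=\frac12(2\pi)^{-2j}(2j)!\,\zeta(2j+1)$.
For $a>0$, the functional equation and the bound $\zeta(1+a)\leq1+1/a$ give
\[
\abs{\zeta(-a)}=\frac{\abs{\sin(\pi a/2)}\Gamma(1+a)\zeta(1+a)}{\pi(2\pi)^a}\leq\frac{\Gamma(2+a)}{2}.
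\]
Since $2j/k\leq j$, we obtain for all $y>0$ that
\[
\abs{E_k(y^k)}\leq\sum_{j=1}^\infty\frac{(j+1)!}{2j\,(2j)!}\left(\frac{2\pi}{y}\right)^{2j}.
\]
The coefficients $\frac12,\frac1{16},\frac1{180},\ldots$ have sum less than $0.57$, so
\begin{equation}\label{eqnE}
\abs{E_k(x)}<0.12\qquad(x\geq14^k).
\end{equation}

What remains of $R_k(x)$ is the sum over the nontrivial zeros.
After normalization and smoothing, this sum is almost periodic in $\log x$, so it returns near each of its values at arbitrarily large $x$.
Jurkat \cite{Jurkat} used this principle for the Mertens function, and it was developed further by Anderson and Stark \cite{AS}.
We need it in the following form.

\begin{prop}\label{propTransfer}
For each $k\geq2$, each sign $\eta$, and each $x\geq1$,
\[
L_k^{\eta}\geq\eta\,\frac{R_k(x)-1+E_k(x)}{x^{1/2k}}.
\]
\end{prop}

\begin{proof}
We may assume that $L_k^{\eta}<\infty$, so that Lemma~\ref{lemLandau} applies.
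Put
\[
\Phi(u)=e^{-u/2k}\bigl(R_k(e^u)-1+E_k(e^u)\bigr).
\]
This function is continuous from the right, and $\limsup_{u\to\infty}\eta\Phi(u)=L_k^{\eta}$.
Let $\phi\geq0$ be smooth and supported in $[0,1]$, with integral $1$, and set
\[
W(s)=\int_0^1\phi(v)e^{(s-1/2k)v}\,dv.
\]
Then $W$ is entire, it decays faster than any power of $\abs{t}$ in each vertical strip, and $\abs{W(s)}\leq1$ for $\sigma\leq1/2k$.
By Mellin inversion, for real $u$,
\[
\int_0^1\phi(v)Q_k(e^{u+v})e^{-(u+v)/2k}\,dv
=\frac1{2\pi i}\int_{2-i\infty}^{2+i\infty}F_k(s)W(s)e^{(s-1/2k)u}\,ds.
\]

We move the line of integration to $\sigma=-(2n+1)/k$, where $n\geq2$ is an integer.
By \cite[Thm.~9.7]{Titch}, there are a constant $A$ and arbitrarily large $t$ such that $\abs{\zeta(\sigma+it)}>t^{-A}$ for $-1\leq\sigma\leq2$.
With the functional equation and the decay of $W$, this disposes of the horizontal segments.

To bound the integral on the new line, write $\zeta(1-z)=\chi(1-z)\zeta(z)$, where $\chi(1-z)=2(2\pi)^{-z}\Gamma(z)\cos(\pi z/2)$.
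For $\Re z\geq1$, Stirling's formula gives
\[
\abs{\chi(1-z)}\leq e^{O(\Re z)}\abs{z}^{\Re z-1/2},
\]
and a lower bound of the same form when $\Re z$ is an even integer.
We use the upper bound at $z=1-s$ and the lower bound at $z=1-ks$.
Since $\abs{1-s}\leq\abs{1-ks}$ and $k\geq2$, we find that $\abs{F_k(s)}\leq C^n\abs{1-ks}^{-n}$ on the new line, with $C$ depending only on $k$.
As $\Re(1-ks)=2n+2$, the integral tends to $0$ when $n\to\infty$ with $u$ fixed.

Collecting the residues, we conclude that
\[
B_\phi(u):=\int_0^1\phi(v)\Phi(u+v)\,dv=\sum_{\gamma}a_\gamma W(\rho/k)e^{i\gamma u/k},
\]
where $\gamma$ runs over the ordinates of both signs.
The series converges absolutely, since the $a_\gamma$ are bounded.
By Dirichlet's approximation theorem, for each $u$ and each $\epsilon>0$ there are arbitrarily large $\tau$ with $\abs{B_\phi(u+\tau)-B_\phi(u)}<\epsilon$.
Therefore
\begin{equation}\label{eqnRecur}
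\eta B_\phi(u)\leq\limsup_{v\to\infty}\eta B_\phi(v)\leq L_k^{\eta}
\end{equation}
for every real $u$.
Now take $u=\log x$ and let the support of $\phi$ shrink to $0$.
\end{proof}

\section{Lower bounds that grow with $k$}\label{secLower}

Let $\{t\}$ be the fractional part of $t$, let $\psi(t)=\frac12-\{t\}$, and let $M(x)=\sum_{d\leq x}\mu(d)$.
From $Q_k(x)=\sum_d\mu(d)\lfloor x/d^k\rfloor$ we have $R_k(x)=-\sum_d\mu(d)\{x/d^k\}$.
Hence, for any positive integer $D$,
\begin{equation}\label{eqnSaw}
R_k(x)-1=\sum_{d\leq D}\mu(d)\psi\left(\frac{x}{d^k}\right)-\frac{M(D)+2}{2}-\sum_{d>D}\mu(d)\left\{\frac{x}{d^k}\right\}.
\end{equation}
When $D\leq k$, consecutive periods $d^k$ in the first sum have ratio at least $e$.
This lets us choose $x$ so that the terms reinforce one another, whatever the signs $\mu(d)$ may be.
We use nested intervals, a familiar device for lacunary series.

\begin{lem}\label{lemNested}
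Let $p_0,\ldots,p_n$ be positive, let $P_j=p_0+\cdots+p_j$, and let $\eta_1,\ldots,\eta_n$ be signs.
Every open interval of length $P_n$ contains a point $x$ such that
\[
\eta_j\psi\left(\frac{x}{p_j}\right)\geq\frac12-\frac{P_{j-1}}{p_j}\qquad(1\leq j\leq n).
\]
\end{lem}

\begin{proof}
It is enough to show that an interval $(a,a+P_j)$ contains an open interval of length $P_{j-1}$ on which the $j$th inequality holds, and to apply this for $j=n,\ldots,1$ in turn.
If $\eta_j=1$, choose a multiple $b$ of $p_j$ in $[a,a+p_j)$ and take $(b,b+P_{j-1})$.
If $\eta_j=-1$, choose a multiple $b$ of $p_j$ in $[a+P_{j-1},a+P_j)$ and take $(b-P_{j-1},b)$.
The inequality follows because $\psi(t)\geq\frac12-t$ and $-\psi(-t)\geq\frac12-t$ for all $t>0$.
\end{proof}

The gain and the loss in this construction are measured by
\[
G(D)=\frac{Q_2(D)-\abs{M(D)+2}}{2}
\quad\text{and}\quad
S_k(D)=\sum_{1\leq c<d\leq D}\mu^2(c)\mu^2(d)\left(\frac{c}{d}\right)^k.
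\]
For $t>0$ we also write
\[
g_k(t)=\sum_{h=1}^\infty e^{-hk/t}=\frac1{e^{k/t}-1}.
\]

\begin{prop}\label{propFinite}
Let $D$ be a multiple of $4$ with $28\leq D<k$.
Then
\[
L_k^{\pm}\geq\frac{G(D)-S_k(D)-g_k(D)-\frac18}{\sqrt{D}},
\]
provided that the right side is positive.
\end{prop}

\begin{proof}
Fix a sign $\eta$.
Let $d_1<\cdots<d_n$ be the square-free integers up to $D$, and note that $d_n<D$.
Apply Lemma~\ref{lemNested} to the interval $(14^k,14^k+P_n)$, with $p_0=10^{-3}$, $p_j=d_j^k$, and $\eta_j=\eta\mu(d_j)$.
Adding the resulting inequalities, we obtain a point $x>14^k$ with
\[
\eta\sum_{d\leq D}\mu(d)\psi\left(\frac{x}{d^k}\right)\geq\frac{Q_2(D)}{2}-S_k(D)-0.002.
\]
Since $14\leq D/2$ and $(1-h/D)^k\leq e^{-hk/D}$ for $0<h<D$, we have
\[
x<14^k+p_0+\sum_{d<D}d^k\leq\bigl(2^{1-k}+g_k(D)\bigr)D^k.
\]
As $g_k(D)<1/(e-1)$, it follows that $x^{1/2k}<\sqrt{D}$.
Also, the last sum in \eqref{eqnSaw} has modulus at most
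\[
x\sum_{d>D}\frac1{d^k}\leq\frac{x}{D^k}\cdot\frac{D}{k-1}\leq2^{1-k}+g_k(D).
\]
Combining these estimates with \eqref{eqnE} and \eqref{eqnSaw} gives
\[
\eta\bigl(R_k(x)-1+E_k(x)\bigr)\geq G(D)-S_k(D)-g_k(D)-\tfrac18,
\]
and Proposition~\ref{propTransfer} completes the proof.
\end{proof}

It remains to estimate $S_k(D)$.
On writing $c=d-h$, we see that
\begin{equation}\label{eqnS}
S_k(D)\leq\sum_{h=1}^\infty\;\sum_{h<d\leq D}\mu^2(d)\mu^2(d-h)e^{-hk/d}.
\end{equation}
Our bounds involve the decreasing function
\[
J(y)=\int_0^1\frac{dv}{e^{y/v}-1}=\sum_{h=1}^\infty\int_1^\infty\frac{e^{-hyt}}{t^2}\,dt.
\]
The terms of this rapidly convergent series are standard exponential integrals, and one finds
\begin{equation}\label{eqnJ}
J(1)<0.2014,\quad J(5/4)<0.129,\quad J(4)<0.0033,\quad J(5)<0.0011.
\end{equation}

\begin{lem}\label{lemS}
If $D$ is a positive multiple of $4$, then
\[
S_k(D)\leq\frac D2J\left(\frac kD\right)+\frac D4J\left(\frac{4k}D\right)+\frac{g_k(D+1)}4.
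\]
\end{lem}

\begin{proof}
In \eqref{eqnS} we keep only the conditions $4\nmid d$ and $4\nmid d-h$.
Among the integers $d=4m-3,\ldots,4m$, these conditions leave two of the first three when $4\nmid h$, and all of the first three when $4\mid h$.
Since $e^{-hk/d}$ increases with $d$,
\[
S_k(D)\leq\sum_{m=1}^{D/4}\bigl(g_k(4m-2)+g_k(4m-1)+g_{4k}(4m-2)\bigr).
\]
The function $b(y)=y/(e^y-1)$ is convex, and therefore so is $g_k(t)=(t/k)\,b(k/t)$.
Thus $g_k(t)\leq\frac14\int_{t-2}^{t+2}g_k(v)\,dv$ for $t\geq2$, and likewise for $g_{4k}$.
Hence
\[
S_k(D)\leq\frac14\int_0^Dg_k(v)\,dv+\frac14\int_1^{D+1}g_k(v)\,dv+\frac14\int_0^Dg_{4k}(v)\,dv.
\]
The lemma follows, because $g_k$ is increasing and $\int_0^Dg_k(v)\,dv=DJ(k/D)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmMain}]
Suppose that $4\mid D$ and $28\leq D\leq4k/5$.
Then $k/D\geq5/4$ and $k/(D+1)\geq6/5$, so $g_k(D)<0.402$ and $g_k(D+1)<0.432$.
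By Lemma~\ref{lemS} and \eqref{eqnJ} we have $S_k(D)<0.065D+0.108$.
Proposition~\ref{propFinite} now gives
\begin{equation}\label{eqnExplicit}
L_k^{\pm}\geq\frac{G(D)-0.065D-0.64}{\sqrt D}\qquad(k\geq5D/4),
\end{equation}
whenever the right side is positive.
For $k\leq36$ the first assertion of the theorem follows from \eqref{eqnMOT}.
For $37\leq k\leq139$ it follows from \eqref{eqnExplicit} with the five values of $D$ in Table~\ref{tableBounds}.

\begin{table}[tb]
\caption{Values of the bound \eqref{eqnExplicit}, truncated to three decimal places, and ranges of $k$ in which it applies and exceeds $\sqrt{k}/6$.}\label{tableBounds}
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$D$ & $Q_2(D)$ & $M(D)$ & $G(D)$ & Bound & Range of $k$\\\hline
$28$ & $17$ & $-1$ & $8$ & $1.046$ & $35$--$39$\\
$32$ & $20$ & $-4$ & $9$ & $1.110$ & $40$--$44$\\
$36$ & $23$ & $-1$ & $11$ & $1.336$ & $45$--$64$\\
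$48$ & $31$ & $-3$ & $15$ & $1.622$ & $60$--$94$\\
$72$ & $45$ & $-3$ & $22$ & $1.965$ & $90$--$139$\\\hline
\end{tabular}
\end{center}
\end{table}

For $k\geq140$ we take $D=4\lfloor k/5\rfloor\geq112$, and use three published estimates.
Rogers \cite{Rogers} proved that $Q_2(n)\geq53n/88$ for every positive integer $n$.
Dress \cite{Dress} showed that $\abs{M(x)}\leq0.571\sqrt{x}$ for $33\leq x\leq10^{12}$, and Cohen, Dress, and El Marraki \cite{CDE} that $\abs{M(x)}\leq x/4345$ for $x\geq2160535$.
Together these give $G(D)\geq0.301D-0.286\sqrt D-1$, so that
\begin{equation}\label{eqnGeneral}
L_k^{\pm}\geq0.236\sqrt D-0.286-\frac{1.64}{\sqrt D}.
\end{equation}
For $D\geq112$ the right side exceeds $0.194\sqrt D$.
Since $k\leq5D/4+4\leq9D/7$, we have $\sqrt k/6<0.19\sqrt D$, and the first assertion is proved.
We note also that the right side of \eqref{eqnGeneral} exceeds $3$ for $D\geq208$, that is, for $k\geq260$.

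For the second assertion, let $D$ be the largest multiple of $4$ below $k$, and let $k\to\infty$.
The prime number theorem gives $M(D)=o(D)$, so $G(D)=(3/\pi^2+o(1))k$.
For fixed $h\geq1$, Mirsky \cite{Mirsky} proved that the integers $d$ with $d$ and $d-h$ both square-free have density
\[
A(h)=A\prod_{p^2\mid h}\left(1+\frac1{p^2-2}\right),
\qquad A=\prod_p\left(1-\frac2{p^2}\right)=0.32263\ldots.
\]
The inner sum in \eqref{eqnS} is at most $ke^{-h}$.
By partial summation and dominated convergence,
\[
\limsup_{k\to\infty}\frac{S_k(D)}{k}\leq\sum_{h=1}^\infty A(h)\int_0^1e^{-h/v}\,dv.
\]
For $h\leq8$ we have $A(h)=A$, except that $A(4)=A(8)=3A/2$.
For all $h$ we have $A(h)\leq6/\pi^2<2A$.
By \eqref{eqnJ}, the last sum is therefore at most
\[
A\biggl(J(1)+\frac{J(4)}2+\sum_{h\geq9}e^{-h}\biggr)<0.0656.
\]
Since $3/\pi^2-0.0656>0.2383$, Proposition~\ref{propFinite} yields $L_k^{\pm}>0.238\sqrt k$ for all large $k$.
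\end{proof}

The order $\sqrt{k}$ is the most that points $x\leq k^k$ can supply, because
\[
\abs{R_k(x)}\leq\sum_{d=1}^\infty\min\left\{1,\frac{x}{d^k}\right\}\leq\frac{k}{k-1}\,x^{1/k}.
\]

\section{Weak independence and unbounded oscillations}\label{secRank}

Let $\Gamma'\subseteq\Gamma''$ be finite sets of positive numbers, and let $N$ be a positive integer.
Consider the sums $\sum_{\gamma\in\Gamma'}c_\gamma\gamma$ with integer coefficients $\abs{c_\gamma}\leq N$.
As in \cite{AS,MOT}, the set $\Gamma'$ is \textit{$N$-independent in $\Gamma''$} if such a sum vanishes only when every coefficient is $0$, and lies in $\Gamma''$ only when one coefficient is $1$ and the rest are $0$.

The next result is the inequality of Anderson and Stark \cite{AS} on which \eqref{eqnMOT} rests, except that their factor $N/(N+1)$ is replaced by $\cos(\pi/(N+2))$.
The change comes from using an extremal polynomial of Fej\'er \cite{Fejer}.

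\begin{prop}\label{propAS}
Suppose that $L_k^{\eta}<\infty$ and that $\Gamma'$ is $N$-independent in $\Gamma\cap[0,T]$.
Let $\kappa(t)=\int_{-\infty}^\infty f(v)e^{itv}\,dv$, where $f$ is an even probability density, and suppose that $\kappa$ vanishes outside $[-T,T]$.
Then
\[
L_k^{\eta}\geq2\cos\left(\frac{\pi}{N+2}\right)\sum_{\gamma\in\Gamma'}\kappa(\gamma)\abs{a_\gamma}.
\]
\end{prop}

\begin{proof}
In \eqref{eqnRecur}, replace $u$ by $k(u+v)$ and integrate against $f(v)$.
Only finitely many terms survive, and $W(\rho/k)\to1$ as the support of $\phi$ shrinks to $0$.
We obtain Ingham's inequality
\begin{equation}\label{eqnIngham}
2\Re\sum_{0<\gamma\leq T}\kappa(\gamma)\,\eta a_\gamma e^{i\gamma u}\leq L_k^{\eta}\qquad(u\in\mathbb{R}).
\end{equation}
The nonnegative trigonometric polynomial
\[
K(t)=\frac{2}{N+2}\,\biggl\lvert\,\sum_{j=1}^{N+1}\sin\left(\frac{\pi j}{N+2}\right)e^{ijt}\biggr\rvert^2
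\]
has degree $N$ and constant term $1$, and its coefficients at $e^{\pm it}$ equal $\cos(\pi/(N+2))$.
Write $\eta a_\gamma=\abs{a_\gamma}e^{i\omega_\gamma}$, and let $P(u)=\prod_{\gamma\in\Gamma'}K(\gamma u+\omega_\gamma)$.
By $N$-independence, $P(u)$ has mean value $1$ over $\mathbb{R}$.
For the same reason, if $\gamma\in\Gamma\cap[0,T]$ then $P(u)e^{i\gamma u}$ has mean value $\cos(\pi/(N+2))e^{-i\omega_\gamma}$ when $\gamma\in\Gamma'$, and $0$ otherwise.
Multiply \eqref{eqnIngham} by $P(u)$ and take mean values.
\end{proof}

For $k=2,3,4,5$, the computations in \cite[\S3]{MOT} have $N=1630$, $1362$, $1630$, $1684$, and give the bounds $3.00119$, $3.00096$, $3.04262$, $3.00187$.
By Proposition~\ref{propAS} each bound may be multiplied by $(1+1/N)\cos(\pi/(N+2))$.
This gives the small improvement $L_k^{\pm}>3.003$ for $2\leq k\leq5$.

For Theorem~\ref{thmRank} we need only $N=1$.
A linearly independent set of ordinates need not be $1$-independent in $\Gamma\cap[0,T]$, since a signed sum of its members may be another ordinate.
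To find a large set without such sums, we adapt a greedy argument of Crowston, Gutin, Jones, Kim, and Ruzsa \cite[Thm.~1]{CGJKR}, who treated one set of vectors over $\mathbb{F}_2$.
We work over $\mathbb{Q}$, and with a chain of sets, which will keep the chosen ordinates away from the point where $\kappa$ vanishes.

\begin{lem}\label{lemGreedy}
Let $m\geq1$, and let $\Gamma_0\subseteq\cdots\subseteq\Gamma_m$ be nonempty finite sets of positive numbers with $2\abs{\Gamma_m}\leq e^m$.
Let $r$ be the dimension of the span of $\Gamma_0$ over $\mathbb{Q}$.
Then for some $j<m$ there is a set $\Gamma'\subseteq\Gamma_j$ that is $1$-independent in $\Gamma_{j+1}$ and has at least $r/(7m^2)$ elements.
\end{lem}

\begin{proof}
Let $\Delta_j=\Gamma_j\cup(-\Gamma_j)$.
For a $\mathbb{Q}$-subspace $V$ of $\mathbb{R}$, let $n_j(V)$ be the number of nonzero classes in the image of $\Delta_j$ in $\mathbb{R}/V$.
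Then $n_0(V)\leq\cdots\leq n_m(V)\leq e^m$, and none of these numbers increases when $V$ is enlarged.
We start with $V=0$ and repeat the following step for as long as $n_0(V)\geq1$.

Choose $j<m$ with $n_{j+1}(V)\leq e\,n_j(V)$, and let $\Gamma'$ be a maximal subset of $\Gamma_j$ with these two properties.
\begin{enumerate}[(a)]
\item The elements of $\Gamma'$ are linearly independent modulo $V$.
\item No signed sum of two or more distinct elements of $\Gamma'$ is congruent modulo $V$ to an element of $\Delta_{j+1}$.
\end{enumerate}
Such a set is $1$-independent in $\Gamma_{j+1}$.
The step replaces $V$ by the span $V'$ of $V$ and $\Gamma'$.

Suppose that $\alpha\in\Gamma_j$ and $\alpha\notin V'$.
Then $\Gamma'\cup\{\alpha\}$ satisfies (a), so it fails (b), through a sum that involves $\alpha$.
Since $\Delta_{j+1}$ is symmetric, we have $\alpha+\lambda\equiv\beta\pmod V$ for some $\beta\in\Delta_{j+1}$ and some nonempty signed sum $\lambda$ of elements of $\Gamma'$.
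By (a), $\lambda$ lies in $V'$ but not in $V$.
So $\alpha$ and $\beta$ are congruent modulo $V'$ but not modulo $V$, and the same holds for $-\alpha$ and $-\beta$.

Thus, under the projection $\mathbb{R}/V\to\mathbb{R}/V'$, each of the $n_j(V)$ nonzero classes from $\Delta_j$ either maps to zero or shares its image with another nonzero class from $\Delta_{j+1}$.
It follows that
\[
n_{j+1}(V')\leq n_{j+1}(V)-\frac{n_j(V)}{2}\leq\left(1-\frac1{2e}\right)n_{j+1}(V).
\]
The product $n_1(V)\cdots n_m(V)$ is at most $e^{m^2}$ at the start, and is at least $1$ before each step.
Hence there are at most $2em^2+1\leq7m^2$ steps.
The final space contains $\Gamma_0$, so it has dimension at least $r$, and one of the steps must use a set $\Gamma'$ with $\abs{\Gamma'}\geq r/(7m^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmRank}]
Suppose that $L_k^{\eta}<\infty$ for some sign $\eta$, and let $\epsilon>0$.
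Implied constants may depend on $k$ and $\epsilon$.
By Lemma~\ref{lemLandau} the Riemann hypothesis holds.
Consequently $\zeta'(\frac12+it)\ll t^{\epsilon}$, and $1/\zeta(\sigma+it)\ll t^{\epsilon}$ for $\sigma\geq3/4$, as $t\to\infty$; see \cite[\S14.2]{Titch}, with Cauchy's formula for the derivative.
Since $1-\rho/k$ has real part at least $3/4$, the functional equation gives $\abs{\zeta(\rho/k)}\gg\gamma^{1/2-1/2k-\epsilon}$ for large $\gamma$.
No $a_\gamma$ vanishes, so
\[
\abs{a_\gamma}\gg T^{-1/2-1/2k-2\epsilon}\qquad(0<\gamma\leq2T).
\]

Let $T$ be large.
Put $m=\lceil2\log T\rceil$, and for $0\leq j\leq m$ let $T_j=(1+j/m)T$ and $\Gamma_j=\Gamma\cap[0,T_j]$.
As $\abs{\Gamma_m}\ll T\log T$, Lemma~\ref{lemGreedy} applies.
It supplies an index $j<m$ and a set $\Gamma'\subseteq\Gamma_j$, $1$-independent in $\Gamma_{j+1}$, with $\abs{\Gamma'}\geq r(T)/(7m^2)$.
We use Proposition~\ref{propAS} with $N=1$ and the Fej\'er weight $\kappa(t)=\max\{0,1-\abs{t}/T_{j+1}\}$.
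For $\gamma\in\Gamma'$ we have $\kappa(\gamma)\geq1-T_j/T_{j+1}\geq1/(2m)$, and so
\[
L_k^{\eta}\geq\sum_{\gamma\in\Gamma'}\kappa(\gamma)\abs{a_\gamma}\gg\frac{r(T)}{(\log T)^3}\,T^{-1/2-1/2k-2\epsilon}.
\]
Hence $r(T)\ll T^{1/2+1/2k+3\epsilon}$ for all large $T$.
When $\epsilon$ is small enough, this contradicts the hypothesis.
\end{proof}

\end{document}
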